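# Collusion without commitment in multi-unit first price auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether bidders can collude in a first price auction when none of them can commit to a bid. For a single item the known answers are negative, and the multi-unit version of the auction (pay-as-bid) is widely believed to share this robustness. We show that it does not. Take any $m\ge2$ units, any $n>m$ unit-demand bidders, and i.i.d. values from any continuous distribution with full support on $[0,1]$. Then mediated cheap talk can raise every bidder's expected utility and lower the revenue. It needs no repetition, punishment, side payment or overbidding.

The seller's loss can be almost total. For bidders with two possible values, we find the optimal ring in closed form when $n=m+1$, and asymptotically in large markets. Three bidders competing for two units can remove 87% of the revenue in the simplest example, and any fraction short of all of it in others. In large markets with independent participation, a ring drives the price to zero whenever the expected excess demand is $o(m^{2/3})$, and this exponent is sharp.

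The constructions rest on one observation. When all winners place the same bid, a single losing bid keeps all of them from bidding less.

## 1 Introduction

The first price auction has a reputation for resisting collusion. A cartel profits only if its chosen winner bids low, and then another member can take the item by bidding slightly more. In a second price auction the chosen winner can bid high and still pay little, so nobody is tempted (Robinson 1985).

The same reasoning is applied to the multi-unit first price auction, also called the pay-as-bid or discriminatory auction, which is used for government debt and electricity. Friedman (1960) held that this format encourages collusion. Much later work takes the opposite view, because uniform pricing has low-price equilibria that enforce themselves (Back and Zender 1993; Goswami et al. 1996; Klemperer 2002). We show that pay-as-bid also admits self-enforcing collusion as soon as there are two units.

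### 1.1 Collusion and related work

Collusion in first price auctions is known to work when bids can be enforced. McAfee and McMillan (1992) solve for optimal cartels that control their members' bids. Wang and Tang (2015) show that commitment by one bidder already has a collusive effect: the leader bids zero at low values, and the follower answers with lower bids. Enforcement can also come from repetition (Fabra 2003) or penalties (Ortner et al. 2024).

We ask what remains without any such power, using the bid coordination model of Marshall and Marx (2007). They show that such a ring can remove all internal competition at a second price auction, but not at a first price auction. The closest work is by Lopomo, Marx and Sun (2011). They prove that the ring gains nothing in a single-item auction with two symmetric bidders and two values, and they give numerical evidence for richer settings. Feldman et al. (2016) prove a similar result for correlated equilibria under complete information. Pavlov (2013) finds that communication can help bidders in all-pay auctions. To our knowledge, profitable self-enforcing rings were not known in one-shot pay-as-bid auctions with independent private values and continuous bids.

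We borrow four ideas.

- Bergemann, Brooks and Morris (2017, 2021) study single-item markets with a designer who already knows the values. From them we take the deviation "raise every recommendation to at least $x$", and the use of losing bids that make all upward deviations break even.
- That random rationing can benefit bidders is due to McAfee and McMillan (1992).
- That one report matters little in a large market is the informational smallness of McLean and Postlewaite (2002).
- Our starting ring reproduces the outcome of the uniform price auction with the last-accepted-bid rule (see Burkett and Woodward 2020).

### 1.2 Our contributions

**Collusion is always possible** (Theorem 4.4). For all $n>m\ge2$ and every continuous distribution with full support on $[0,1]$, cheap talk strictly benefits the bidders and strictly hurts the seller. With side payments, the ring can keep the allocation efficient and benefit every type.

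**The optimal ring in closed form** (Theorem 6.1). Let $n=m+1$, and let each value be $1$ with probability $\theta$ and $0$ otherwise. The best utility a ring can give a high-value bidder is the largest root $u\in[0,1]$ of
$$u^n+\theta^n+n(1-u)(1-\theta)=1 .$$
For $m=1$ this is the competitive utility, in agreement with Lopomo et al. For every $m\ge2$ it is strictly larger, and the seller keeps a vanishing fraction of the competitive revenue as $\theta\to0$.

**Large markets** (Theorem 6.3). Let $\Gamma(j)$ be the probability, as seen by a high-value bidder, that total demand is at most $j$. Competition gives him $\Gamma(m)$. The optimal ring gives him, up to $o(1)$,
$$\prod_{j\ge m}\Gamma(j)^{\frac{m}{j(j+1)}} .$$
So collusion survives when each bidder is negligible and the auction is almost surely oversubscribed. The same ring works for arbitrary value distributions that stay above its prices.

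Our results concern unit demand. The gain in Theorem 4.4 may be small, and we do not determine the optimal ring for continuous distributions.

## 2 The settings

There are $m$ identical units and $n>m$ risk-neutral bidders. Each bidder wants one unit and has a private value in $[0,1]$. He either abstains or submits a nonnegative bid. The $m$ highest bids win, and each winner pays his own bid. Ties are broken by a fixed or random priority order.

**Definition 2.1.** In a *ring*, each bidder $i$ privately reports a value $r_i$ to a disinterested mediator and pays a fee $T_i(r_i)$. The mediator draws a bid profile from a distribution that depends on the reports, and privately recommends to each bidder his own bid. Bidders then bid as they please. Expected fees are returned as lump sums.

**Definition 2.2.** A ring is *self-enforcing* if, when the others report truthfully and obey, no type gains by misreporting, by disobeying, or by doing both. A self-enforcing ring with no fees is a *cheap-talk ring*.

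Cheap-talk rings are the communication equilibria of Myerson (1982) and Forges (1986). None of the rings we construct recommends a bid above the reported value. We write $E[X;\mathcal A]$ for $E[X\mathbf 1_{\mathcal A}]$, and we use two models of values.

**The continuous model.** Values are i.i.d. with a continuous, strictly increasing distribution function $F$ on $[0,1]$, where $F(0)=0$. For a given bidder, let $Y$ be the $m$-th highest of the other values. The *competitive* outcome is the usual efficient Bayes Nash equilibrium (Vickrey 1962), in which type $v$ earns $U(v)=E[(v-Y)^+]$.

**The two-value model.** A bidder is either *active*, with value $1$, or has value $0$. The distribution of the active set is invariant under permutations of the bidders, and $N$ is its size. Let $\hat P$ denote probability when we pick a uniformly random bidder and condition on his being active. Put $\Gamma(j)=\hat P[N\le j]$.

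In the competitive equilibrium, inactive bidders abstain, and active bidders randomize symmetrically and earn $\Gamma(m)$. The *utility of a ring* is the $\hat P$-expected auction payoff of the chosen bidder. Let $\mathrm{OPT}$ be its supremum over self-enforcing rings, with fees allowed.

**Example 2.3.** Three bidders compete for two units, and each is active independently with probability $1/2$. Competition gives an active bidder $3/4$ and the seller $1/4$. A ring cannot simply name two winners and have them bid zero, because a third active bidder would outbid them. Yet we will find a cheap-talk ring that gives an active bidder about $0.896$ and the seller about $0.032$.

## 3 Approach sketch

### 3.1 Difficulties of the problem

A bidder who knows that he is meant to lose at a low price will outbid the winners. So the ring must conceal who the losers are. It must also resist double deviations: a bidder can understate his value, so that the ring lowers its bids, and then outbid it.

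### 3.2 Key idea: matched bids

The ring tells all winners to place the same bid. A winner who merely matches the marginal winner faces a kink in his payoff. Bidding more is a pure loss, and bidding less risks a surplus larger than the marginal winner's. His incentive to obey is therefore strict to first order. With one unit there is no such winner.

### 3.3 Step one: hide discounts

Strict incentives survive a small amount of false advice. The mediator occasionally arranges a very low price, and gives the losers who would want to buy a recommendation that normally means "you are winning". Fees keep the reports truthful. We then replace the fees by occasional recommendations to bid more than necessary.

### 3.4 Step two: balance the price distribution

In the two-value model, upward deviations limit how fast the price distribution can rise. This bounds $\mathrm{OPT}$. When the limit is met exactly, the losers' bids can be drawn so that every upward deviation breaks even.

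### 3.5 Step three: deter hiding

An active bidder may still claim to be inactive. For $n=m+1$ we make him indifferent among all bids in the ring's price range, as on the equal-utility curves of Wang and Tang (2015). In large markets it suffices to pool the states of highest demand.

## 4 Hide discounts among matched bids

This section treats the continuous model with $m\ge2$. In all the rings below, the other bids are almost surely positive, so we treat abstaining as bidding zero.

### 4.1 Match the winning bids

Let $K=F^{n-m}$ and
$$\beta(t)=\frac1{K(t)}\int_0^t y\,dK(y),\qquad \beta(0)=0 .$$
This function is continuous and strictly increasing, and $\beta(t)<t$ for $t>0$. For a given bidder, let $Z$ be the $(m-1)$-th highest of the other values. Since $m\ge2$, it is well defined, atomless and has full support. Given $Z=z$, the variable $Y$ has distribution function $K/K(z)$ on $[0,z]$.

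The *matching ring* recommends $\beta(\min\{r_i,r_{(m)}\})$ to bidder $i$, where $r_{(m)}$ is the $m$-th highest report. A bidder who reports $r$ hears $\beta(\min\{r,Z\})$. Whatever he reports, the bid he must beat is $\beta(Y)$. His payoff from bidding $x$, given $Z=z$, is therefore
$$\pi_v(x\mid z)=(v-x)\Pr[\beta(Y)\le x\mid Z=z].$$

**Lemma 4.1.** Let $z>0$ and $b=\beta(z)$.

1. The unique maximizer of $\pi_v(\cdot\mid z)$ is $\beta(\min\{v,z\})$, and the maximum is $E[(v-Y)^+\mid Z=z]$.
2. If $x>b$, then $\pi_v(b\mid z)-\pi_v(x\mid z)=x-b$.
3. If $x<b$ and $v\ge z$, then $\pi_v(b\mid z)-\pi_v(x\mid z)\ge(v-z)(b-x)$.

Proofs of all lemmas are in the appendix. By part 1, the matching ring is self-enforcing and gives the competitive utility $U(v)$. Parts 2 and 3 describe the kink.

### 4.2 Add a discount

Fix $c\in(0,1)$. Define three scales and three intervals by
$$d_1=\beta(c)/2,\qquad d_{j+1}=\beta(d_j/4)/2\ \ (j=1,2),\qquad I_j=[d_j/4,\,d_j/2].$$
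Thus $\beta(I_j)\subseteq[2d_{j+1},d_j/2]$ for $j=1,2$. Let $\gamma=\min_j\Pr[Z\in I_j]>0$. Let $\zeta_j$ be an independent draw from the law of $Z$ conditioned on $I_j$.

The *discount ring* secretly tosses a coin that shows heads with probability $\varepsilon$. A *discount* occurs if the coin shows heads and at least $m$ reports are at least $c$. In that case:

- $m$ of the bidders reporting at least $c$ are selected and told $\beta(\zeta_1)$;
- every other bidder with report $r\ge d_2$ is told $\beta(\zeta_2)$;
- every bidder with report $r<d_2$ is told $\beta(r)$.

Otherwise the matching ring is played. The selection either takes the *highest* reports or is *uniform*.

Let $Q(r)$ be the probability that a report $r\ge c$ is selected, given heads. It is nondecreasing and at least $a:=\Pr[Y<c\le Z]>0$. Define
$$g_0(v)=E[(v-Y)^+;\,Y<c\le Z],\qquad
g(v)=\begin{cases}g_0(v)&v\le c,\\ g_0(c)+\int_c^vQ(s)\,ds&v>c.\end{cases}$$
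The function $g_0$ is convex with slope at most $a$. Hence $g$ is convex, $g\ge g_0$, and $Q(r)$ is a subgradient of $g$ at $r$.

Let $\bar p=E[\beta(\zeta_1)]$. Reports below $c$ pay no fee, and a report $r\ge c$ pays
$$T(r)=\varepsilon\big[(r-\bar p)Q(r)-g(r)\big].$$
Since $g(c)=a(c-\beta(c))$, we have $g(r)\le(r-\beta(c))Q(r)$. Therefore
$$0<\varepsilon d_1Q(r)\le T(r)\le1. \tag{1}$$
Finally, put $B(v)=(1-\varepsilon)U(v)+\varepsilon E[(v-Y)^+;Z<c]$.

**Lemma 4.2.** For small $\varepsilon>0$ the discount ring is self-enforcing, and type $v$ earns $B(v)+\varepsilon g(v)$ after paying his fee. A type $v\le d_3$ cannot earn more than this even if his fee is waived.

### 4.3 Remove the fees

The fee can be collected by the seller instead, through unnecessarily high bids. Only very low types can avoid these bids, and the last sentence of Lemma 4.2 covers them.

**Lemma 4.3.** For $\varepsilon$ as in Lemma 4.2 and small $\varepsilon'>0$, there is a cheap-talk ring in which type $v$ earns $(1-\varepsilon')U(v)+\varepsilon'\big(B(v)+\varepsilon g(v)\big)$.

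**Theorem 4.4.** Consider the continuous model with any $n>m\ge2$ and any $F$.

1. Some self-enforcing ring with fees allocates efficiently and gives every type strictly more than competition does.
2. Some cheap-talk ring gives every bidder a strictly higher expected utility than competition does.

In both cases the seller's revenue is strictly below the competitive revenue.

**Proof.** (1) Use highest selection, which is efficient. The functions $Q$ and $g$ become
$$Q_h(s)=a+\Pr[c\le Y<s],\qquad g_h(v)=E[(v-Y)^+;Z\ge c].$$
So $B+\varepsilon g_h=U$, and every type earns his competitive utility before the fees are returned. By (1), the lump sum he receives is positive.

(2) Let $e(y)=\int_y^1(1-F(s))\,ds/(1-F(y))$. This function is continuous on $[0,1)$ and satisfies $0<e(y)\le1-y$. So we can choose $c$ to maximize it over $[1/2,1)$.

Use uniform selection. Both selection rules pick $m$ bidders in the same events. By symmetry, $Q$ is now the constant
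$$Q_u=E[Q_h(v)\mid v\ge c]=a+\frac{E[1-F(Y);\,Y\ge c]}{1-F(c)} .$$
By Lemma 4.3, each bidder's expected gain over competition is $\varepsilon\varepsilon'$ times
$$\int_c^1(1-F(s))\big(Q_u-Q_h(s)\big)\,ds=E\big[(1-F(Y))(e(c)-e(Y));\,Y\ge c\big].$$
The integrand on the right is nonnegative, and it is positive when $Y$ is close to $1$. So the gain is positive.

In both cases the bidders' total surplus rises while welfare does not, so revenue falls. ∎

## 5 Balance the price distribution

We now measure how much a ring can gain, using the two-value model. For any ring, let $p$ be the $m$-th highest bid, capped at $1$. Set $p=0$ if there are fewer than $m$ bids. For the chosen active bidder, define
$$W(x)=\hat P[\text{win},\,p\le x],\qquad L(x)=\hat P[\text{lose},\,p\le x],\qquad G=W+L,\qquad A(x)=\int_0^xW(z)\,dz .$$

**Lemma 5.1.** A self-enforcing ring has utility at most $A(1)$, and it satisfies $(1-x)L(x)\le A(x)$ for all $x\in[0,1]$.

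Let $N(t)$ be the quantile function of $N$ under $\hat P$. Let $\rho(t)=(1-m/N(t))^+$ be the fraction of active bidders who must lose at quantile $t$. Since $\rho(t)=\sum_{j\ge m}\frac m{j(j+1)}\mathbf 1\{t>\Gamma(j)\}$, we can define
$$\Phi:=\exp\Big(-\int_0^1\frac{\rho(t)}t\,dt\Big)=\prod_{j=m}^{n-1}\Gamma(j)^{\frac m{j(j+1)}} .$$

**Lemma 5.2.** In every two-value market, $\mathrm{OPT}\le\Phi$.

Our constructions make Lemma 5.1 tight. A *schedule* assigns a distribution of a price $p\in[0,\bar x]$ to each number $N$ of active reports, where $\bar x<1$. The mediator draws $p$, selects $\min\{N,m\}$ active bidders uniformly, and tells them to bid $p$. Inactive bidders are told to abstain. We define $W,L,G$ from this price and selection as above.

**Definition 5.3.** A schedule is *balanced* if $G(0)>0$ and
$$L(x)=\int_0^x\frac{G(z)}{1-z}\,dz\qquad\text{for }x\in[0,\bar x].$$
Put $V(x)=(1-x)G(x)$. In the *ring of the schedule*, each unselected active bidder is told an independent bid with distribution function $V/V(p)$ on $[0,p]$.

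**Lemma 5.4.** For a balanced schedule, $V(x)=\int_{[0,x]}(1-b)\,dW(b)$. Its ring is well defined, the selected bidders win almost surely, and its utility is $1-\bar x$. A bidder with value at most $1$ who truthfully reports being active never gains by bidding above his recommendation.

An inactive bidder can never earn a positive payoff. So only two deviations remain to be checked: bidding below the recommendation, and *hiding*, that is, falsely reporting value $0$.

## 6 Optimize the ring

### 6.1 One more bidder than units

**Theorem 6.1.** Let $n=m+1$, and let bidders be active independently with probability $\theta\in(0,1)$. Then $\mathrm{OPT}$ is the largest root $u^*\in[0,1]$ of
$$\varphi(u)=u^n+\theta^n+n(1-\theta)(1-u)-1,$$
and a cheap-talk ring attains it. It equals the competitive utility $1-\theta^m$ if $m=1$, and is strictly larger if $m\ge2$.

**Proof.** Write $\alpha=\theta^m=\hat P[N=n]$ and $\kappa=m(1-\theta)/\theta$, so that $\hat P[N=m]=\kappa\alpha$.

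*The root.* The function $\varphi$ is convex and $\varphi(1)>0$. For $m=1$ it equals $(u+\theta-1)^2$. For $m\ge2$, put $y=1-\alpha$. Then
$$\varphi(y)=\alpha\Big[m\big(1-(1-y)^{1/m}\big)-\sum_{j=1}^my^j\Big].$$
The binomial series gives $m(1-(1-y)^{1/m})=\sum_{j\ge1}c_jy^j$, where $0<c_j\le1$ and $\sum_jc_j=m$. This is strictly less than $\sum_{j=1}^my^j$. Hence $\varphi(1-\alpha)<0$, which gives $u^*>1-\alpha$ and $\varphi'(u^*)>0$.

*Upper bound.* Take a self-enforcing ring with utility $u>0$. An inactive bidder could report $1$ and abstain, so $T_i(1)\ge T_i(0)$. Hence hiding cannot increase an active bidder's auction payoff.

An inactive bidder never wins with a positive bid, so $p=0$ whenever $N<m$. Let $\mu(x)=\Pr[p\le x\mid N=m]$. A bidder who hides and bids just above $x$ wins whenever the recommended profile has $p\le x$. Averaging over bidders gives
$$u\ge(1-x)\big(1-\alpha+\alpha\mu(x)\big). \tag{2}$$
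When $N=n$, there are at most $m$ winners and at least one loser. Therefore
$$W(x)\le1-\alpha-\kappa\alpha(1-\mu(x))+mL(x).$$
By (2) and Lemma 5.1, for almost every $x<1$,
$$A'(x)\le1-\alpha-\kappa+\frac{\kappa u+mA(x)}{1-x}.$$
Multiply by $(1-x)^m$ and integrate over $[0,1-u]$:
$$u^mA(1-u)\le(1-\alpha-\kappa)\frac{1-u^n}{n}+\kappa u\,\frac{1-u^m}{m}.$$
On the other hand, $W\le1-\alpha/n$. So $u\le A(1)\le A(1-u)+u(1-\alpha/n)$, that is, $A(1-u)\ge\alpha u/n$. Substituting this and multiplying by $n\theta$ gives $\varphi(u)\le0$. Hence $u\le u^*$.

*Construction.* For $m=1$ the competitive equilibrium attains the bound, so let $m\ge2$. Put $\bar x=1-u^*$ and $y_x=u^*/(1-x)$ for $x\in[0,\bar x]$. Let the price be $0$ when $N<m$, and let
$$\Pr[p\le x\mid N=m]=1-\frac{1-y_x}{\theta^m},\qquad \Pr[p\le x\mid N=n]=\frac{\varphi(y_x)}{\theta^n}.$$
These are distribution functions, because $u^*\ge1-\alpha$ and $\varphi$ increases from $0$ to $\theta^n$ on $[u^*,1]$. Writing $y=y_x$, we compute
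$$L=\frac{\varphi(y)}{n\theta},\qquad G=\frac{y\,(y^m-1+\theta)}\theta,\qquad V=\frac{u^*(y^m-1+\theta)}\theta,\qquad \frac{dW}{dy}=\frac{my^m}\theta .$$
Thus $L(0)=0$ and $dL=G\,dy/y=G\,dx/(1-x)$. Also $G(0)=u^*\varphi'(u^*)/(n\theta)>0$. So the schedule is balanced, and its ring has utility $u^*$.

A bidder who hides and bids $x\le\bar x$ wins with probability at most $y_x$. He earns at most $(1-x)y_x=u^*$, and higher bids earn less.

Now suppose a bidder is told $b>0$ and bids $x<b$. If he was not selected, he still loses. Given that he was selected, the probability that $N=n$ is $m\,dL/dW=(y_b^m-1+\theta)/y_b^m$. So a losing bid above $x$ exists with probability
$$\frac{y_b^m-1+\theta}{y_b^m}\Big(1-\frac{V(x)}{V(b)}\Big)=1-\Big(\frac{1-b}{1-x}\Big)^m .$$
His payoff is therefore at most $(1-x)\big(\frac{1-b}{1-x}\big)^m\le1-b$. With Lemma 5.4, the ring is self-enforcing. ∎

In Example 2.3 we get $u^*=(\sqrt{21}-1)/4$. Revenue falls from $1/4$ to $(14-3\sqrt{21})/8\approx0.0315$, a loss of 87%.

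**Corollary 6.2.** The ring of Theorem 6.1 leaves the seller at most a fraction $n\theta^{m-1}/2$ of the competitive revenue. So for every $m\ge2$, no positive fraction is guaranteed.

**Proof.** Welfare is $n\theta-\theta^n$ both under competition and under the ring. The competitive revenue is $m\theta^n$. Recall that $\bar x=1-u^*\le\theta^m$. Using $\varphi(u^*)=0$, the revenue under the ring is
$$n\theta\bar x-\theta^n=(1-\bar x)^n-1+n\bar x\le\tbinom n2\bar x^2\le\tbinom n2\theta^{2m}.\qquad∎$$

### 6.2 Large markets

We now allow any number of losers, and correlation in participation. The main assumption is that total demand cannot be predicted exactly.

**Theorem 6.3.** Consider a sequence of two-value markets with $n=O(m)$ and $\delta:=\max_j\hat P[N=j]\to0$.

1. $\mathrm{OPT}=\Phi-o(1)$, and cheap-talk rings achieve $\Phi-o(1)$.
2. Suppose $\limsup\Gamma(m)<1$ and $\limsup(1-\Phi)<\ell\le1$. Let the active bidders have private values in $[\ell,1]$, drawn from any joint distribution independently of the active set. Then, eventually, there is a cheap-talk ring that serves $\min\{N,m\}$ active bidders and has no bid above $1-\Phi+o(1)$.

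**Proof.** We prove part 2 first. Its hypotheses give $\Phi>0$, and hence $\Gamma(m)>0$, eventually. Also $m\to\infty$, since $n\ge1/\delta$. Let $\eta=\sqrt\delta$, so that eventually $\Gamma(m)<1-\eta$.

*The schedule.* Let $\tilde\rho$ equal $\rho$ on $(0,1-\eta]$. On $(1-\eta,1]$, let it equal the average of $\rho$ over that interval. It is nondecreasing and at most $1-m/n$.

Given $j$ active reports, the mediator draws $s$ uniformly from $[\Gamma(j-1),\Gamma(j)]$. If $s>1-\eta$, it redraws $s$ uniformly from $(1-\eta,1]$. The price is
$$p(s)=1-\exp\Big(-\int_0^s\frac{\tilde\rho(t)}t\,dt\Big).$$
Under $\hat P$ the variable $s$ is uniform, and given $s$ the chosen bidder is unselected with probability $\tilde\rho(s)$. The price is zero for $s\le\Gamma(m)$ and strictly increasing afterwards. For $x=p(t)$ with $t\ge\Gamma(m)$ we have $G(x)=t$ and $dL=\tilde\rho\,dt=t\,dx/(1-x)$.

So the schedule is balanced, with $\bar x=p(1)=1-\Phi+O(\eta)$. In particular $\ell-\bar x$ is eventually bounded away from zero. Fix a value $v\in[\ell,1]$.

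*Lower bids.* Along $x=p(t)$ we have $d\ln V=\frac{1-\tilde\rho}{\tilde\rho}\,\frac{dx}{1-x}$, and the first factor is nonincreasing. Suppose the price is $b=p(s)>0$ and there are $k=N-m$ losers. All of them bid at most $x<b$ with probability
$$\Big(\frac{V(x)}{V(b)}\Big)^k\le\Big(\frac{1-b}{1-x}\Big)^{h},\qquad h=k\,\frac{1-\tilde\rho(s)}{\tilde\rho(s)} .$$
If $s\le1-\eta$, then $h=m$. Otherwise $h\ge km/n$ and $k\ge(1-\eta-\Gamma(m))/\delta$. So $h\to\infty$ uniformly, and eventually $h(\ell-\bar x)\ge1$.

Then $(v-x)/(1-x)^h$ is nondecreasing on $[0,\bar x]$. Hence a selected bidder who lowers his bid earns at most $v-b$. An unselected bidder who lowers his bid still loses.

*Hiding.* Hiding reduces the count by one, which lowers the first draw of $s$ by at most $2\delta$. Let $x\le\bar x$ and $t=G(x)$. If $t\le1-\eta$, the hiding bidder faces $p\le x$ with probability at most $t+2\delta$. If $t>1-\eta$, he faces $p>x$ with probability at least $(\eta-2\delta)(1-t)/\eta$. In both cases, bidding $x$ earns at most
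$$(v-x)t+2\eta(1-t).$$
Bids above $\bar x$ earn less than this bound at $\bar x$.

By Lemma 5.4 and $W(x)\le t$, we have $(v-x)t\le\int_{[0,x]}(v-b)\,dW(b)$. Moreover, eventually
$$\int_{(x,\bar x]}(v-b)\,dW(b)\ge(\ell-\bar x)\frac mn(1-t)\ge2\eta(1-t).$$
The two integrals sum to the truthful payoff, so hiding does not pay. Together with Lemma 5.4, this proves part 2.

For part 1, Lemma 5.2 gives $\Gamma(m)\le\mathrm{OPT}\le\Phi\le1$. It suffices to treat subsequences on which $\Gamma(m)$ and $\Phi$ converge. If $\Phi\to0$ or $\Gamma(m)\to1$, the competitive equilibrium achieves $\Phi-o(1)$. Otherwise the ring above, with $\ell=1$, has utility $1-\bar x=\Phi-o(1)$. ∎

**Example 6.4.** Let $n=2m$, and let $N$ be uniform on $\{m,\dots,2m\}$ under $\hat P$. The auction is oversubscribed with probability tending to one, so in the limit competition gives the seller the whole surplus. Here $\Phi\to1/2$, while the surplus per active bidder tends to $\ln2$. Cheap talk reduces the seller's share to $1-1/(2\ln2)\approx28\%$.

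Without aggregate uncertainty, the limit depends on the expected excess demand.

**Corollary 6.5.** Let bidders be active independently with a fixed probability $\theta\in(0,1)$. Let $m\to\infty$ with $(n\theta-m)/m^{2/3}\to\xi\in[0,\infty)$. Then
$$\mathrm{OPT}\to\exp\Big(-\frac{\xi^3}{6(1-\theta)}\Big).$$

**Proof.** Under $\hat P$, the variable $N-1$ is binomial with parameters $n-1$ and $\theta$, so $\delta\to0$. We evaluate
$$-\ln\Phi=\sum_{j\ge m}\frac{m}{j(j+1)}\,\big(-\ln\Gamma(j)\big).$$
For $j>n\theta$ we have $-\ln\Gamma(j)=O(1-\Gamma(j))$. These terms sum to $O(m^{-1/2})$.

For the other terms we use the moderate deviation principle (Dembo and Zeitouni 1998, Theorem 3.7.1). It gives $-\ln\Gamma(n\theta-y)\sim y^2/(2n\theta(1-\theta))$ whenever $\sqrt n\ll y\ll n$. So for each fixed $z>0$,
$$-m^{-1/3}\ln\Gamma(n\theta-zm^{2/3})\to\frac{z^2}{2(1-\theta)}.$$
The left side is monotone in $z$, and the weights are $(1+o(1))/m$. By bounded convergence, $-\ln\Phi\to\int_0^\xi\frac{z^2}{2(1-\theta)}\,dz$. Now apply Theorem 6.3. ∎

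Competition gives the seller the whole surplus, in the limit, once the expected excess demand is much larger than $\sqrt m$. So when it lies between $\sqrt m$ and $m^{2/3}$ in order of magnitude, cheap talk moves the entire surplus from the seller to the bidders. By part 2 of Theorem 6.3, the price also tends to zero in this range for every value distribution bounded away from zero.

## References

K. Back and J. Zender. Auctions of divisible goods: on the rationale for the Treasury experiment. *Review of Financial Studies* 6, 1993.

D. Bergemann, B. Brooks and S. Morris. First-price auctions with general information structures: implications for bidding and revenue. *Econometrica* 85, 2017.

D. Bergemann, B. Brooks and S. Morris. Search, information, and prices. *Journal of Political Economy* 129, 2021.

J. Burkett and K. Woodward. Uniform price auctions with a last accepted bid pricing rule. *Journal of Economic Theory* 185, 2020.

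A. Dembo and O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd edition. Springer, 1998.

N. Fabra. Tacit collusion in repeated auctions: uniform versus discriminatory. *Journal of Industrial Economics* 51, 2003.

M. Feldman, B. Lucier and N. Nisan. Correlated and coarse equilibria of single-item auctions. arXiv:1601.07702, 2016.

F. Forges. An approach to communication equilibria. *Econometrica* 54, 1986.

M. Friedman. *A Program for Monetary Stability*. Fordham University Press, 1960.

G. Goswami, T. Noe and M. Rebello. Collusion in uniform-price auctions: experimental evidence and implications for Treasury auctions. *Review of Financial Studies* 9, 1996.

P. Klemperer. What really matters in auction design. *Journal of Economic Perspectives* 16, 2002.

G. Lopomo, L. Marx and P. Sun. Bidder collusion at first-price auctions. *Review of Economic Design* 15, 2011.

R. Marshall and L. Marx. Bidder collusion. *Journal of Economic Theory* 133, 2007.

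R. P. McAfee and J. McMillan. Bidding rings. *American Economic Review* 82, 1992.

R. McLean and A. Postlewaite. Informational size and incentive compatibility. *Econometrica* 70, 2002.

R. Myerson. Optimal coordination mechanisms in generalized principal–agent problems. *Journal of Mathematical Economics* 10, 1982.

J. Ortner, T. Sugaya and A. Wolitzky. Mediated collusion. *Journal of Political Economy* 132, 2024.

G. Pavlov. Correlated equilibria and communication equilibria in all-pay auctions. Working paper, University of Western Ontario, 2013.

M. Robinson. Collusion and the choice of auction. *RAND Journal of Economics* 16, 1985.

W. Vickrey. Auctions and bidding games. In *Recent Advances in Game Theory*, Princeton, 1962.

Z. Wang and P. Tang. Optimal commitments in auctions with incomplete information. arXiv:1502.07431, 2015.

## Appendix: Omitted proofs

**Proof of Lemma 4.1.** A bid $x\ge b$ wins with probability one, which gives part 2. For $x=\beta(t)$ with $t\le z$,
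$$\pi_v(x\mid z)=\frac1{K(z)}\int_0^t(v-y)\,dK(y).$$
Since $K$ is strictly increasing, part 1 follows. For part 3, let $\lambda=K(t)/K(z)$. The loss from bidding $\beta(t)$ is at least $(v-z)(1-\lambda)$. Also $\beta(z)\le\lambda\beta(t)+1-\lambda$, so $b-x\le1-\lambda$. ∎

**Proof of Lemma 4.2.** Define
$$\Delta=\min_{v\in[2d_2,1],\ x\in[0,1]}E\Big[\max_{x'}\pi_v(x'\mid Z)-\pi_v(x\mid Z);\ Z>d_2\Big].$$
For $v\ge2d_2$, the unique optimal bid varies with $Z$ on $(d_2,2d_2)$. So the expectation is positive, and $\Delta>0$ by compactness. Choose $\varepsilon>0$ with $\varepsilon\le\gamma d_2$ and $\varepsilon\le(1-\varepsilon)\Delta$. Consider type $v$ reporting $r$.

*Payoff outside discounts.* Given heads, there is no discount exactly when $Z<c$ (if $r\ge c$) or when $Y<c$ (if $r<c$). Given $Z=z$ and $Y<c$, the law of $Y$ is the same as its law given $Z=\min\{z,c\}$. By Lemma 4.1(1), even a bidder who knew $Z$ and the coin would earn outside discounts at most
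$$B(v)\ \text{ if }r\ge c,\qquad\qquad B(v)+\varepsilon g_0(v)\ \text{ if }r<c. \tag{3}$$
A truthful and obedient bidder attains (3). By the definition of $T$, his total payoff is $B(v)+\varepsilon g(v)$.

*Ambiguous recommendations.* Call a recommendation $b=\beta(z)$ *ambiguous* if $z\in I_2$ and $r\ge d_2$, or if $z\in I_1$ and $r\ge c$. It comes either from the matching ring with $Z=z$ or from a discount. No discount occurs when $Z<c$, so the odds of a discount are at most $\varepsilon/\gamma\le d_2$.

Raising the bid to $x$ loses $x-b$ in the matching case. In a discount it can help only an unselected bidder, and only if $x\ge2d_2$. Then $x-b\ge d_2$, while the gain is at most $1$. So raising never helps.

Let $v\ge d_1$. Lowering the bid to $x$ loses at least $(d_1/2)(b-x)$ in the matching case, by Lemma 4.1(3). It gains at most $b-x$ in a discount. Since $d_2\le d_1/2$, lowering does not help.

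We may thus assume that the bidder never raises an ambiguous recommendation, and that he obeys it if $v\ge d_1$.

*Case $r\ge c$.* Every recommendation in a discount is ambiguous. If $v\ge d_1$, his payoff from discounts minus the fee is $\varepsilon[g(r)+(v-r)Q(r)]$, which is at most $\varepsilon g(v)$ by convexity. If $v<d_1$, it is at most $\varepsilon vQ(r)-T(r)$, which is nonpositive by (1).

*Case $d_2\le r<c$.* In a discount he is unselected and does not raise, so he earns nothing. The claim follows from (3) and $g_0\le g$.

*Case $r<d_2$.* Winning in a discount costs at least $2d_2$, so a type $v\le2d_2$ gains nothing there. A type $v>2d_2$ gains at most $\varepsilon$. But whenever $Z>d_2$ he hears $\beta(r)$, so his bid cannot depend on $Z$. On tails he therefore falls short of (3) by at least $(1-\varepsilon)\Delta\ge\varepsilon$.

*Waived fee.* Let $v\le d_3$ and $r\ge c$, and consider a discount. If $Y\ge d_2$, then at least $m$ other bids exceed $v$, so he earns at most zero. If $Y<d_2$, he must beat $\beta(Y)$, and his recommendation $\beta(\zeta_1)$ is independent of $(Y,Z)$. By Lemma 4.1(1), discounts give him at most $\varepsilon E[(v-Y)^+;\,Y<d_2,\,Z\ge c]\le\varepsilon g(v)$. ∎

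**Proof of Lemma 4.3.** Let $C=E[\beta(\zeta_3)-\beta(Z);\,Z<d_3/4]>0$. Define $\sigma(r)$ by
$$(1-\varepsilon')\,\sigma(r)\,C=\varepsilon'T(r).$$
Take $\varepsilon'$ small enough that $\sigma\le\gamma d_3/2$.

After the reports, the mediator publicly chooses one of two branches. With probability $\varepsilon'$ it plays the discount ring without charging fees. Otherwise it plays the matching ring with one change. A bidder who reported $r\ge c$ and for whom $Z<d_3/4$ is told $\beta(\zeta_3)$ instead of $\beta(Z)$, with probability $\sigma(r)$.

Consider the second branch. The change only raises bids of bidders whose reports strictly exceed $r_{(m)}$. So the bid that any bidder must beat is still $\beta(Y)$. His recommendation is still independent of $Y$ given $Z$. Hence no deviation earns more than $U(v)$ in this branch.

Now let $v\ge d_3$ and $r\ge c$, and consider a recommendation $b\in\beta(I_3)$. The odds that it was altered are at most $\sigma(r)/\gamma\le d_3/2$. The bid $b$ wins in either case, so raising it is useless. Lowering it to $x$ gains at most $b-x$ if it was altered, and loses at least $(d_3/2)(b-x)$ if it was not. So obeying is optimal, and he earns at most $U(v)-\sigma(r)C$ in this branch. For $r<c$ the same bound holds because $\sigma(r)=0$. A truthful and obedient bidder attains it.

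Thus a type $v\ge d_3$ who reports $r$ loses $\varepsilon'T(r)$ in the second branch, just as if he paid the fee in the first. A type $v<d_3$ may avoid this loss, but by Lemma 4.2 he gains nothing in the first branch even without the fee. So the ring is self-enforcing, with the stated payoffs. ∎

**Proof of Lemma 5.1.** Every winner bids at least $p$. So the utility is at most $\hat E[1-p;\text{win}]=A(1)$.

Let $x<x'\le1$. Suppose an active bidder reports truthfully, and bids $x'$ whenever he is told to bid less or to abstain. If he would have won, he still wins and pays at most $(x'-p)^+$ more. If he would have lost with $p\le x$, he now wins and earns $1-x'$. In all other cases he is no worse off. Averaging over bidders gives $(1-x')L(x)\le\hat E[(x'-p)^+;\text{win}]=A(x')$. Let $x'\downarrow x$. The case $x=1$ is trivial. ∎

**Proof of Lemma 5.2.** Take a self-enforcing ring. Let $s$ be the quantile of $p$ under $\hat P$, randomized independently within atoms. Then $s$ is uniform and $p=p(s)$ is nondecreasing. Let $\lambda(t)=\hat P[\text{lose}\mid s=t]$. Given $N$ and $s$, the chosen bidder loses with probability at least $(1-m/N)^+$. Hence
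$$\int_0^t\lambda\ \ge\ \int_0^t\rho\qquad\text{for all }t. \tag{4}$$

Let $S(t)=\int_0^t(1-p)(1-\lambda)$, so that $S(1)=A(1)$. Lemma 5.1 at $x=p(t)$ gives
$$(1-x)\int_0^t\lambda\le\int_0^t(x-p)(1-\lambda).$$
Adding $(1-x)\int_0^t(1-\lambda)$ to both sides yields $(1-p(t))\,t\le S(t)$. So $S'\le(1-\lambda)S/t$ almost everywhere, that is, $(S/t)'\le-(\lambda/t)(S/t)$. Since $S(t)/t\le1$, we obtain
$$S(1)\le\exp\Big(-\int_0^1\frac{\lambda(t)}t\,dt\Big).$$
By Fubini's theorem, $\int_0^1\frac{\lambda(t)}t\,dt=\int_0^1\lambda+\int_0^1t^{-2}\big(\int_0^t\lambda\big)dt$. The same identity holds for $\rho$. So (4) gives $S(1)\le\Phi$. ∎

**Proof of Lemma 5.4.** Balance gives $V(0)=W(0)>0$ and
$$dV=(1-x)(dW+dL)-G\,dx=(1-x)\,dW.$$
This proves the formula for $V$ and shows that $V$ is positive and nondecreasing. Since $L$ has no atoms, a loser's bid is almost surely strictly below $p$. So the selected bidders win, and the utility is $V(\bar x)=1-\bar x$.

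We have $dL(p)=V(p)\,dp/(1-p)^2$. So the measure of being unselected, with recommendation $b$ and price $p\in(b,\bar x]$, is
$$\frac{dV(b)}{V(p)}\,dL(p)=(1-b)\,dW(b)\,\frac{dp}{(1-p)^2}.$$
Raising the recommendation $b$ to $x\le\bar x$ costs $(x-b)\,dW(b)$ when the bidder is selected. When he is not selected, it gains at most
$$(1-x)(1-b)\Big(\frac1{1-x}-\frac1{1-b}\Big)dW(b)=(x-b)\,dW(b).$$
So raising never pays. Bids above $\bar x$ only add cost. ∎
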